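\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof that Manipulating the Probabilistic Serial Rule is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probabilistic serial (PS) rule is a fair and efficient way to assign objects at random, but an agent can sometimes profit from misreporting his preferences. Aziz, Gaspers, Mackenzie, Mattei, Narodytska and Walsh proved that finding a report of maximum expected utility is NP-hard. We give a short proof by a reduction from \textsc{Independent Set} in which all non-manipulators have preference lists of the same form. The utilities are polynomially bounded, so the problem is NP-hard in the strong sense. An extension of the reduction shows that it is NP-complete to decide whether any report is better than the truthful one.
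\end{abstract}

\maketitle

\section{Introduction}

In the \emph{assignment problem}, objects, called houses, are to be distributed among agents who rank them. The \emph{probabilistic serial (PS)} rule of Bogomolnaia and Moulin~\cite{BM} treats the houses as divisible and lets the agents eat them simultaneously, each in his own order of preference. The portion of a house that an agent eats is his probability of receiving it. The rule is envy-free and ordinally efficient, also when houses outnumber agents~\cite{BM,Kojima}. It is not strategyproof, which raises the question: \emph{how hard is it for an agent to find his most profitable report?}

Aziz et al.~\cite[Theorem~3]{AGM} showed that this problem is NP-hard for an agent who maximizes expected utility. They reduce from a restricted form of 3SAT, and the manipulator sets one variable per round. Exponentially decreasing utilities hold him to this schedule, while eighteen copies of the construction, seventeen dummy manipulators and shared slowdown houses keep the rounds synchronized. The same reduction underlies the hardness results for Nash equilibria under PS~\cite{AGMeq}, and we know of no other proof of the theorem. For the related sequential allocation mechanism, Aziz, Bouveret, Lang and Mackenzie~\cite{ABLM} proved NP-hardness along similar lines, and pointed out that neither result directly gives the other. Flammini and Gilbert~\cite{FG} later gave a reduction from \textsc{Clique} for that mechanism.

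\textbf{Contributions. }We give a short, self-contained proof of the hardness theorem of~\cite{AGM} (Theorem~\ref{th:best}). One idea is taken from that paper: the manipulator's early choices speed up other agents, and a bad choice brings a competitor to a \emph{prize house} too soon. Our reduction has no rounds to synchronize and no schedule to enforce. The manipulator picks $k$ vertices of a graph while everybody else waits, and an agent comes early to the prize exactly when both ends of his edge have been picked. Two short estimates then bound the utility of every possible report. Up to tie-breaking, the only utilities are $0$, $1$ and $2$.

Aziz et al.\ also remark that it is NP-hard to decide whether the truthful report can be improved upon. We give a full proof of this statement as well (Theorem~\ref{th:better}). The only outside result that we use is the NP-completeness of \textsc{Independent Set}.

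\section{Preliminaries}

An \emph{assignment problem} $(N,H,\succ)$ has agents $N=\{1,\dots,n\}$, a set $H$ of $m$ houses, and a strict linear order $\succ_i$ on $H$ for each agent $i$. We write orders as lists, best house first. As in~\cite{AGM}, $m$ may exceed $n$. Agent~$1$, the \emph{manipulator}, has a utility $u(h)$ for each house $h$, and $\succ_1$ lists the houses by decreasing utility. If he receives a fraction $x(h)$ of each house $h$, his \emph{expected utility (EU)} is $\sum_{h\in H}u(h)x(h)$.

\textsc{Independent Set} asks whether a graph $G=(V,E)$ has $k$ pairwise non-adjacent vertices, where $1\le k\le |V|$. It is NP-complete~\cite{GJ}. We may assume that every vertex has degree at least $2$ and that $k<|V|$. Indeed, adding two new vertices, adjacent to each other and to all old vertices, does not change the answer.

\section{The Probabilistic Serial Rule and its Timing}\label{sec:ps}

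Under PS, every house starts as one unit of a divisible good. From time $0$ on, each agent eats, at unit speed, the first house on his list that is not yet \emph{gone}, that is, not yet fully eaten. The process ends at time $m/n$, and every agent receives the $m/n$ units that he has eaten.

A \emph{report} is a linear order that agent~$1$ submits in place of $\succ_1$, the other lists being fixed.\footnote{Allowing partial lists would change neither theorem. With non-negative utilities, completing a list never lowers the expected utility.} The problem \textsc{EU-BR} is to compute a \emph{best response}, a report of maximum expected utility.

The utility of a given report can be computed exactly in polynomial time. The process has at most $m$ phases, each ending when a house is finished. The length of a phase is the remainder of some house divided by its number of eaters, so after $j$ phases all quantities have a common denominator of at most $n^j$. Hence both decision problems below belong to NP.

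We say that an agent has \emph{reached} $h$ once all houses that he ranks above $h$ are gone. From then on, he eats $h$ for as long as it lasts. So if $r$ agents have reached $h$ by time $t$, then $h$ is gone by time $t+1/r$, and after time $t$ nobody eats more of $h$ than any one of them does. We need one further observation.

\begin{lemma}\label{lem:start}
Suppose that the top $k$ houses of the agents $2,\dots,n$ form pairwise disjoint sets, and let $W$ be a set of at least $k$ other houses. Whatever agent~$1$ reports, during $[0,k]$ he either eats $k$ whole houses of $W$ or spends at least half a unit of time outside $W$.
\end{lemma}

\begin{proof}
During $[0,k]$, as long as agent~$1$ stays in $W$, every agent eats alone and finishes one house per unit of time. So if he leaves $W$ before time $k$, he first does so at an integer time $j\le k-1$. At that moment all agents start untouched houses, and those of agents $2,\dots,n$ are distinct. No house has more than two eaters, so nobody moves again before time $j+\frac12$.
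\end{proof}

\section{Expected utility best response}\label{sec:best}

\begin{theorem}\label{th:best}
\textsc{EU-BR} is NP-hard. More precisely, it is NP-complete to decide whether some report has expected utility at least a given target $T$, even if the utilities are distinct positive integers bounded by a polynomial in $n$ and $m$.
\end{theorem}

\begin{proof}
Let $(G,k)$ be an instance of \textsc{Independent Set} in which all degrees are at least $2$.

\paragraph{The instance}
Besides the manipulator, there is an \emph{edge agent} $a_{vw}$ for each ordered pair $(v,w)$ of adjacent vertices. There is a \emph{vertex house} $v$ for each $v\in V$, and one \emph{prize house} $p$. Each edge agent $a$ also has $k$ \emph{waiting houses} $c_a^1,\dots,c_a^k$ and a \emph{buffer house} $b_a$ of his own. The list of $a=a_{vw}$ is
\[
\succ_a:\quad c_a^1,\dots,c_a^k,\ v,\ w,\ b_a,\ p,\ \text{the other houses in any order}.
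\]
For now, let $u(p)=2$, let $u(v)=1$ for $v\in V$, and let all other houses have utility $0$. We break the ties at the end.

Under any report, the waiting houses are gone by time $k$. By then each $v\in V$ has been reached by at least two agents $a_{vw}$. Therefore
\begin{equation}\label{eq:gone}
\text{all vertex houses are gone by time } k+\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:yes}
If $G$ has an independent set $S$ of size $k$, then some report has utility at least $k+2+1/n$.
\end{lemma}

\begin{proof}
Let agent~$1$ list $S$ first. At time $k$ he has eaten $S$, the waiting houses are gone, and all other houses are untouched. Since $S$ is independent, every edge agent now starts on a vertex house. Let $v^*$ be a house that attracts the largest number $r$ of edge agents, and let the report continue with $v^*,p$.

With $r+1$ eaters, $v^*$ is the next house to be finished. This happens at time $k+\delta$, where $\delta=1/(r+1)\ge 1/n$. Agent~$1$ then starts on $p$, and all buffer houses are still untouched. While $p$ lasts, nobody moves past it in his list, so each edge agent must eat his whole buffer house alone before he reaches $p$. That takes one unit of time, in which agent~$1$ eats all of $p$. His utility is $k+\delta+2$.
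\end{proof}

\begin{lemma}\label{lem:no}
If $G$ has no independent set of size $k$, then every report has utility at most $k+2$.
\end{lemma}

\begin{proof}
Let $y$ be agent~$1$'s total share of the vertex houses, and apply Lemma~\ref{lem:start} with $W=V$. If he spends at least half a unit of $[0,k]$ outside $V$, then $y\le k$ by~\eqref{eq:gone}, and his utility is at most $k+2$.

Otherwise he eats $k$ whole vertex houses by time $k$, and two of them, $v$ and $w$, are adjacent. Then $a_{vw}$ reaches his buffer house by time $k$, and hence reaches $p$ by time $k+1$. Let $s$ be the amount of $p$ that agent~$1$ eats before time $k+1$. He gets at most half of the rest of $p$, and $y+s\le k+1$ by~\eqref{eq:gone}. So his utility is at most
\[
y+2\Bigl(s+\frac{1-s}{2}\Bigr)=y+s+1\le k+2. \qedhere
\]
\end{proof}

\paragraph{Breaking ties}
Number the houses $h_1,\dots,h_m$ and put
\[
u'(h_j)=nm^2\,u(h_j)+j,\qquad T=nm^2(k+2)+m^2 .
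\]
The utilities $u'$ are distinct positive integers, and we let $\succ_1$ be the order that they induce. Agent~$1$ receives $m/n$ units in all, so the terms $j$ contribute between $0$ and $m^2/n<m^2$ to his utility. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, he can attain $T$ under $u'$ if and only if $G$ has an independent set of size $k$. The instance has polynomial size, so the decision problem is NP-complete. Evaluating a best response would decide it, so \textsc{EU-BR} is NP-hard.
\end{proof}

\begin{example}
Let $G$ be the cycle $v_1v_2v_3v_4$ and let $k=2$. Suppose that the report begins with $v_1,v_3,v_2,p$. At time $2$, four edge agents start on $v_2$ and four on $v_4$. Agent~$1$ gets $\frac15$ of $v_2$ and then all of $p$, for a utility of $4+\frac15$ under $u$.

Suppose instead that the report begins with $v_1,v_2,v_3,p$. Agent~$1$ now gets $\frac14$ of $v_3$. However, $a_{v_1v_2}$ and $a_{v_2v_1}$ join him on $p$ at time $3$, so he gets only $\frac56$ of $p$. His utility is $4-\frac1{12}$.
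\end{example}

\section{Expected utility better response}

We now extend the instance so that the truthful report is optimal exactly when the independent set does not exist.

\begin{theorem}\label{th:better}
It is NP-complete to decide whether some report has higher expected utility than the truthful one, even if the utilities are distinct positive integers bounded by a polynomial in $n$ and $m$.
\end{theorem}

\begin{proof}
We ask whether a graph $G$ with all degrees at least $2$ has an independent set of size $k-1$, where $2\le k\le |V|$.

\paragraph{The instance}
Take the agents and houses built from $(G,k)$ in Section~\ref{sec:best}. Let $q=2|E|$ be the number of edge agents, and put $M=4k(q+1)$ and $\varepsilon=1/M$. Add two houses $g$ and $z$, and $M$ agents called \emph{guards}. Each guard $a$ has $k+1$ waiting houses and a buffer house of his own, and his list is
\[
\succ_a:\quad c_a^1,\dots,c_a^{k+1},\ g,\ b_a,\ p,\ \text{the other houses}.
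\]
The edge agents rank the new houses below $p$, and all agents except agent~$1$ rank $z$ last. Statement~\eqref{eq:gone} holds as before. Since $q\ge 2|V|$, we have
\[
m=q(k+1)+M(k+2)+|V|+3\le (q+M+1)(k+2)=n(k+2),
\]
so the process ends by time $k+2$. Consequently, if agent~$1$ first reaches $z$ at time $k+1$ or later, he eats nothing else afterwards: he cannot finish $z$ alone before time $k+2$, and the others touch $z$ only when no other house is left.

\paragraph{The manipulator's utilities}
Fix any set $F$ of $k-1$ vertices. Choose the utilities to be distinct multiples of $\varepsilon/m$ such that
\begin{align*}
u(p)&=2, & 1+\varepsilon&<u(v)<1+2\varepsilon &&\text{for } v\in F,\\
u(g)&=1+\varepsilon, & 1-\varepsilon&<u(v)<1 &&\text{for } v\in V\setminus F,\\
u(z)&=0, & -1&<u(h)<0 &&\text{for all other houses } h.
\end{align*}
Every report yields $m/n$ units in all. Hence the utilities $Mm(u(h)+1)$, which are distinct positive integers of at most $3Mm$, rank the reports in the same way as $u$ does. We may therefore work with $u$. Let $A=F\cup\{p,g\}$ be the set of the $k+1$ best houses, and let $u(A)=\sum_{h\in A}u(h)$.

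\paragraph{The truthful report}
A truthful agent~$1$ eats $p$ and $F$ during $[0,k]$, and then starts on $g$. Every other agent ranks $k+1$ houses of his own above $g$ and above all waiting and buffer houses of others, so none of them reaches $g$ before time $k+1$. Thus agent~$1$ gets all of $g$. By~\eqref{eq:gone} he then moves to $z$, and his utility is exactly $u(A)$.

\paragraph{An independent set gives a better report}
Let $S$ be independent with $|S|=k-1$. Consider a report that begins with $g,S,v^*,p,z$, where $v^*$ is chosen as in Lemma~\ref{lem:yes}. The argument of that lemma still applies, because while $p$ lasts the guards are occupied with their own houses until time $k+2$. So agent~$1$ gets all of $g$, $S$ and $p$, a fraction $\delta\ge 1/(q+1)=4k\varepsilon$ of $v^*$, and otherwise only $z$. His utility exceeds $u(A)$ by at least
\[
\delta(1-\varepsilon)-3\varepsilon(k-1)\ge \delta-3k\varepsilon>0 .
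\]

\paragraph{Otherwise no report is better}
Suppose that $G$ has no independent set of size $k-1$. Fix a report and let $W=V\cup\{p,g\}$. We claim that there is a time $t\ge k+1$ such that
\begin{itemize}
\item[(i)] agent~$1$ eats at most $k+1$ units of $W$ before time $t$, and
\item[(ii)] by time $t$, either $p$ is gone or some edge agent has reached it.
\end{itemize}
If he spends at least half a unit of $[0,k]$ outside $W$, take $t=k+\frac32$. Then (i) holds, and by~\eqref{eq:gone} every edge agent reaches $p$ by time $t$. If he does not, then by Lemma~\ref{lem:start} he eats $k$ whole houses of $W$ by time $k$. These include $p$, or else at least $k-1$ vertices and hence both ends of an edge $vw$. In the latter case $a_{vw}$ reaches $p$ by time $k+1$. Either way $t=k+1$ works, which proves the claim.

Let $\ell(h)$ be the amount of house $h$ that goes to the other agents, and let $y$ be agent~$1$'s total share of $V\setminus F$. After time $t$ no vertex house is left. From then on, he eats at most $\ell(p)$ of $p$, by (ii), and at most $\varepsilon\ell(g)$ of $g$, since all $M$ guards have reached $g$ by time $k+1$. Together with (i), this bounds his total share of $W$:
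\[
y+\sum_{h\in A}\bigl(1-\ell(h)\bigr)\le k+1+\ell(p)+\varepsilon\ell(g).
\]
As $|A|=k+1$, it follows that
\[
y\le 2\ell(p)+(1+\varepsilon)\ell(g)+\sum_{v\in F}\ell(v)\le\sum_{h\in A}u(h)\ell(h).
\]
Houses in $V\setminus F$ have utility below $1$, and houses outside $W$ have utility at most $0$. So his utility is at most $y+\sum_{h\in A}u(h)(1-\ell(h))\le u(A)$.
\end{proof}

\section{Conclusions}

We derived the NP-hardness of manipulating the PS rule from a direct encoding of \textsc{Independent Set}. Since the utilities are polynomially bounded, both finding a best response and deciding whether truth-telling can be improved upon remain hard when the utilities are written in unary. Like the reduction in~\cite{AGM}, ours uses more houses than agents. It would be interesting to know whether an equally short argument covers the case $m=n$.

\end{document}
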